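# Finite cell structures on the Morava $E$-homology of infinite loop spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a Morava $E$-theory of height $n$ at any prime, and let $X$ be a connective spectrum of finite type. We prove that the $K(n)$-local $\mathbb E_\infty$ $E$-algebra $E[\Omega^\infty X]$ can be built from finitely many cells if and only if $K(n)_*X$ is finite-dimensional. This applies to $BU$ and $BSU$ at every height $n\ge2$; the case of $E_2[BSU]$ was proposed by Li. The proof rests on a description of the power operations on the homology of Johnson–Wilson spaces as Hecke operators.

## 1. Introduction

Let $E=E_n$ be a Morava $E$-theory of height $n$. By work of Ando, Hopkins, Strickland and Rezk [AHS, St, Re1], power operations on $K(n)$-local $\mathbb E_\infty$ $E$-algebras are governed by isogenies of formal groups. Li [Li] used this to compute the action of Rezk's ring $\Delta$ on the indecomposables $\widehat Q(E_0BU)$ at $p=2$ and heights $1$ and $2$.

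Li went on to suggest that $\widehat Q((E_2)_0BSU)$ is finitely generated and that $E_2[BSU]$ has a finite cell structure. Li also asked for a single phenomenon explaining this, the finiteness of $E_n[\mathbb Z]$, and the failure of finiteness for $KU[BSU]$. We prove both suggestions and identify the phenomenon, at all heights and primes.

### 1.1. Cell structures on $E_n[X]$

For a connective spectrum $X$, write $E[X]=L_{K(n)}(E\otimes\Sigma^\infty_+\Omega^\infty X)$. We also write $E[BU]$ for $E[bu]$, and so on. Let $\mathbb P$ be the free $K(n)$-local $\mathbb E_\infty$ $E$-algebra functor. An algebra is *finite-celled* if it is obtained from $E$ by finitely many pushouts along maps $\mathbb P(\Sigma^jE)\to E$, with $j\in\mathbb Z$.

**Theorem A.** *Let $X$ be a connective spectrum whose homotopy groups are countable, and finitely generated in degrees $\le n+3$. Then $E[X]$ is finite-celled if and only if $K(n)_*X$ is finite-dimensional over $K(n)_*$. In that case the $K(n)$-local Thom spectrum of every map $X\to bgl_1E$ is also finite-celled.*

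Thus $E[BU\times\mathbb Z]$, $E[BU]$, $E[BSU]$ and $E[BO]$ are finite-celled exactly when $n\ge2$, and $E[tmf]$ exactly when $n\ge3$. For $n\ge2$, the $K(n)$-localizations of $E\otimes MU$, $E\otimes MSU$ and $E\otimes MString$ are finite-celled. Even the tensor product of countably many copies of $E_2[BU\langle6\rangle]$ is finite-celled. Our proof gives no explicit count of the cells.

### 1.2. Power operations on $E_n[BU]$ and $E_n[BSU]$

Theorem 3.2 extends the linearization of Li's formula for $BU\times\mathbb Z$ to the spaces representing Johnson–Wilson theories. For $K$-theory it leads to the following statement over the completed ring $\widehat\Delta$.

**Theorem B.** *For all $p$ and all $n\ge2$, the modules $\widehat Q(E_0BU)$ and $\widehat Q(E_0BSU)$ have finite resolutions by finitely generated projective $\widehat\Delta$-modules.*

The main point is that, on the height $h$ stratum of Lubin–Tate space, one power operation acts as an inverse of Frobenius (Section 3). This allows an infinite sum of modules to be presented by one convergent infinite product of matrices (Section 4). We then lift finiteness off the stratum by smashing with $K(\mathbb Z/p,h)$ (Section 5).

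The closest earlier results are the following. Kuhn [Ku] showed that $E[X]$ is free when $X$ is highly connected and $T(j)$-acyclic for $1\le j<n$. This gives Theorem A for such $X$, and essentially gives the case $n=1$. The case $X=H\mathbb Z$ is known from the symmetric power filtration; see [Li, §5.2]. Hopkins and Lawson [HL] built $L_{K(n)}MU$ in finitely many stages, but each stage attaches infinitely many cells. Rezk's Koszul resolutions [Re2], on which the obstruction theory of [Ba] relies, likewise have finite length but infinite rank for these modules. They are our starting point.

## 2. Preliminaries

### 2.1. Power operations

All algebras are $K(n)$-local $\mathbb E_\infty$ $E$-algebras. Finite-celled algebras are closed under pushouts, since for such an $R$ the map $R\otimes_ER\to R$ is a finite composite of cell attachments. Augmented algebras have suspensions $\Sigma R$, and more generally tensors $R\odot Z$ with pointed spaces. We have $E[X]\odot Z=E[X\otimes Z]$ and $\mathbb P(V)\odot Z=\mathbb P(V\otimes Z)$.

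Let $\mathfrak m\subset E_0$ be the maximal ideal and $k$ the residue field. Hats denote $\mathfrak m$-adic completion. Let $\mathbb G$ be the $p$-divisible group of $E$ over $\operatorname{Spec}E_0$, with a $p$-typical coordinate. For a formal group law $F$, let $u_j(F)$ be the coefficient of $x^{p^j}$ in $[p]_F(x)$. Put $I_j(F)=(u_0(F),\dots,u_{j-1}(F))$ and $\langle p\rangle_F(x)=[p]_F(x)/x$. We omit $F$ when it is the law of $\mathbb G$.

**Fact 2.1** ([St, Re1, Re2]).

1. Subgroups $K\subset\mathbb G$ of order $p^r$ are classified by a ring $A_r$. It is finite free over $E_0$ through each of the maps $s,t$ classifying $\mathbb G$ and $\mathbb G/K$. The quotient by $\mathbb G[p]$ is classified by an automorphism $\Psi$ of $\operatorname{Spec}E_0$. Modulo $p$, the quotient by the kernel of Frobenius is classified by the absolute Frobenius.
2. The modules $\Gamma[r]=\operatorname{Hom}_{E_0}({}_sA_r,E_0)$ form a graded ring $\Gamma$, generated over $E_0$ by $\Gamma[1]$. A $\Gamma$-module is an $E_0$-module with compatible maps $P_r:A_r\otimes_tM\to A_r\otimes_sM$.
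3. $\Gamma$ acts on $\pi_0$ and $\pi_{-1}$ of algebras, with a Cartan formula. The ring $\pi_*\mathbb P(E)$ is a completed polynomial algebra, and $\pi_*\mathbb P(\Sigma^{-1}E)$ is the completed exterior algebra on a free $\Gamma$-module of rank one. Suspension identifies $\Delta$ with the operations in odd degree, hence with $\Gamma$.
4. An $E_0$-flat $\Gamma$-module $M$ has a Koszul resolution with terms $\Gamma\otimes C_j\otimes M$, $0\le j\le n$, where $C_j$ is finite free as a left $E_0$-module.

Unadorned tensor products of modules are over $E_0$, which acts on $\Gamma$ through $s$ on the left and $t$ on the right.

Suppose that $\widetilde E^*Z$ is even and free of finite rank $l$. Let $\Pi_r$ be the matrix of $P_r$ on $\widetilde E^0Z$. Multiplying the $A_r$-module $\Gamma[r]$ by $\Pi_r$ defines a ring map $\rho_Z:\Gamma\to M_l(\Gamma)$. By the Cartan formula, it describes the operations on $\widetilde R^1Z=(\pi_{-1}R)^l$. We write $\delta=\rho_{S^2}$. This is multiplication by the derivative $d\in A_r$ of the universal isogeny.

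### 2.2. Étale subgroups

Identify $a\in A_r[1/p]$ with the functional $f\mapsto p^{-r}\operatorname{Tr}_s(adf)$. The product on $\Gamma[1/p]$ becomes convolution:
$$(aa')(K)=\sum_{K'\subset K}a(K')\,a'(K/K').$$

**Lemma 2.2.** *Under this identification, $\Gamma[1]=A_1$ and $\Gamma[r][1/d]=A_r[1/d]$.*

*Proof.* The ring $A_1$ is the subalgebra of $E_0[[z]]/\langle p\rangle(z)$ generated by $z^{p-1}$, which is a unit multiple of $d$. There $z\langle p\rangle'(z)=[p]'(z)$ is a unit multiple of $p$. So the different of $A_1$ is $(p/d)$, which proves the first claim. It follows that $\Gamma[r]$ consists of the traces of functions on the scheme of complete flags in $K$. Where $d$ is invertible, $K$ is étale. There the flag scheme is a finite étale cover, so its trace is surjective. ∎

Thus $\mathcal H=\bigoplus_rA_r[1/d]$ is a ring under convolution, and it is the colimit of $\Gamma$ along $\delta$.

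**Lemma 2.3.** *There is an integer $N$ such that, for every homomorphism $F\to F'$ of formal group laws over a $\mathbb Z_{(p)}$-algebra, with derivative $d$, and every $j\le n$,*
$$d^NI_j(F)\subset I_j(F'),\qquad d^NI_j(F')\subset I_j(F),\qquad d^N\big(u_j(F)-d^{p^j-1}u_j(F')\big)\in I_j(F).$$
*Consequently, in a module killed by $I_j(F)$ on which $u_j(F)$ is injective, $d^N$ kills all $d$-power torsion.*

*Proof.* The three statements are standard when $d$ is invertible. Clear denominators in the universal example. The consequence follows from the third statement. ∎

We take $N$ divisible by $p^j-1$ for $1\le j\le n$. The lemma shows that $\mathcal H_j=\mathcal H/I_j\mathcal H$ is a ring. Let $\Gamma_j$ be the image of $\Gamma$ in it, so that $\Gamma_0=\Gamma$. For $j<n$ we have
$$u_ja=\delta^{p^j-1}(a)\,u_j\ \text{ in }\mathcal H_j,\qquad\quad \delta^{2N}\big(\ker(\Gamma\to\Gamma_j)\big)\subset\Gamma I_j. \tag{2.1}$$
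For the inclusion, apply the last assertion of the lemma to $\Gamma[r]/I_j\Gamma[r]$, and then use $d^Ns(I_j)\subset t(I_j)A_r$. Each $\rho_Z$ descends to $\Gamma_j$.

### 2.3. Fredholm complexes

Let $\Xi$ be one of the rings $\Gamma_j$, or the ring $\Theta$ of Section 4. Let $\mathcal F(\Xi)$ be the category of completions of countably generated free left $\Xi$-modules. A map has *finite rank* if it factors through some $\widehat\Xi^{\,c}$. Borrowing a term from operator theory, we call a complex in $\mathcal F(\Xi)$ *Fredholm* if it is contractible modulo maps of finite rank. Base change preserves this property. We write $\rho_ZP$ and $\delta P$ for the base changes of $P$ along $\rho_Z$ and $\delta$.

For $\Xi=\Gamma$ or $\Theta$, call a complex of $\Xi$-modules *perfect* if its derived completion lies in the thick subcategory generated by $\widehat\Xi$. This notion is invariant under maps that become quasi-isomorphisms after applying $k\otimes^{L}-$. A bounded perfect complex in $\mathcal F(\Xi)$ is a homotopy retract of a bounded complex of finite free modules, so it is Fredholm. The converse is a special case of the next lemma.

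**Lemma 2.4.** *Let $\mathcal S'$ be a thick subcategory of a stable $\infty$-category $\mathcal S$, and let $\mathcal F(\Xi)\to h\mathcal S$ be an additive functor carrying $\widehat\Xi$ into $\mathcal S'$. If an object has a finite filtration whose $d_1$-complex is the image of a Fredholm complex, then it lies in $\mathcal S'$.*

*Proof.* In $\mathcal S/\mathcal S'$ the $d_1$-complex is contractible. The spectral sequence of the filtration shows that every homological functor on $\mathcal S/\mathcal S'$ vanishes on the object. ∎

Let $M$ be a $\Gamma$-module that is the completion of a countably generated free $E_0$-module. We say that an augmented algebra $R$ is *exterior on $M$* if $M$ is a $\Gamma$-submodule of $\pi_{-1}R$ and $\pi_*R$ is the completed exterior algebra $\widehat\bigwedge M$.

**Proposition 2.5.** *Let $R$ be exterior on $M$. Let $P\to M$ be a bounded resolution in $\mathcal F(\Gamma)$, with associated simplicial module $P_\bullet$.*

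1. *$R$ is the realization of a simplicial augmented algebra $R_\bullet$, free in each degree, with $\pi_*R_\bullet=\widehat\bigwedge P_\bullet$.*
2. *If $\rho_ZP$ is Fredholm and $R\otimes_ER\simeq R$ as augmented algebras, then some suspension of $R\odot Z$ is finite-celled.*

*Proof.* (1) This is the usual construction of a CW resolution; compare [Bl]. The map $P_\bullet\to M$ is a homotopy equivalence over $E_0$, so $\widehat\bigwedge P_\bullet\to\widehat\bigwedge M$ is a trivial Kan fibration.

Suppose $R_\bullet\to R$ has been built below degree $j$. Its $j$-th matching object over $R$ is an iterated pullback along earlier matching maps. These are surjective on homotopy, so its homotopy is the algebraic matching object. Form $R_j$ by adjoining to the latching object free generators indexed by a basis of the $j$-th term of $P$. Map them to the matching object as the algebra prescribes. The realization spectral sequence then gives $|R_\bullet|\simeq R$.

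(2) Let $\mathcal S$ be the Spanier–Whitehead category of augmented algebras, that is, the colimit of their $\infty$-category along $\Sigma$. It is stable. Let $\mathcal S^f$ be the stable subcategory generated by $\mathbb P(E)$, not closed under retracts. An algebra whose image lies in $\mathcal S^f$ has a finite-celled suspension.

Free algebras on odd generators give an additive functor $\mathcal F(\Gamma)\to h\mathcal S$. The skeletal filtration of $R'=R\odot Z$ is finite, and its $d_1$-complex is the image of $\rho_ZP$. By Lemma 2.4, $R'$ is a summand of some $F\in\mathcal S^f$. Since $R'\oplus R'\simeq R'$, we have $R'\oplus F\simeq F$. So $R'$ is the cofiber of a self-map of $F$, and lies in $\mathcal S^f$. ∎

## 3. Operations on homology

Fix $1\le h<n$, and put $q=p^h$ and $e=n-h$. Let $Y$ be the $2$-periodic form of Johnson–Wilson theory $E(h)$, with $Y_0=\mathbb Z_{(p)}[v_1,\dots,v_{h-1}]$. Its $p$-typical law $\mathbb H$ reduces modulo $I_h(\mathbb H)$ to the Honda law over $\mathbb F_p$, with $p$-series $x^q$.

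### 3.1. Johnson–Wilson spaces

**Fact 3.1** ([RW1, HH]). The uncompleted $E$-homology of the base component of $\Omega^\infty Y$ is polynomial on even generators. The module $Q$ of indecomposables of $E_0\Omega^\infty Y$ is free over $E_0$, and $E_*\Omega^\infty\Sigma Y$ is exterior on its suspension. Under the product induced by that of $Y$, $Q$ is the $E_0\otimes_{\mathbb Z}Y_0$-algebra carrying the universal homomorphism $\lambda(x)=bx+\cdots$ from the formal group law of $\mathbb G$ to $\mathbb H$. Double suspension is multiplication by $b$.

So $E[\tau_{\ge1}\Sigma Y]$ is exterior on the $\Gamma$-module $M=\widehat Q$. Precomposition with $\mathbb G\to\mathbb G/K$ gives a ring map
$$\iota:A_r\otimes_sM\to A_r\otimes_tM.$$
It is surjective, with kernel generated by the finitely many equations expressing $\lambda|_K=0$. Indeed this holds modulo $s(\mathfrak m)$ by the universal property of $\mathbb G/K$, and both sides are completed free $E_0$-modules.

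**Theorem 3.2.** *Let $z$ be the coordinate of a generator of the universal subgroup of order $p$, and put $\tau=\langle p\rangle_{\mathbb H}(\lambda(z))\in A_1\otimes_sM$. The action map $\Gamma[1]\otimes M=A_1\otimes_tM\to M$ is given by*
$$\iota(f)\longmapsto p^{-1}\operatorname{Tr}_s(\tau f).$$

*Proof.* We first compute the additive cyclic power operation $P$ on the indecomposables in degree zero. Projection to $M$ represents a ring operation $\lambda^*:Y^0(-)\to E^0(-)\widehat\otimes M$, which sends the Euler class of a line bundle to $\lambda(x)$.

Let $W$ be a finite product of finite complex projective spaces, with dual bases $e_i\in E^0W$ and $\mu_i\in E_0W$. For $\xi\in Y^0W$ we have $\lambda^*\xi=\sum e_im_i$, where $m_i=\xi_*\mu_i$. As $W$ and $\xi$ vary, these elements span $Q$.

The class $P(m_i)$ is the image of $\mu_i^{\otimes p}$ under the map $W^p_{hC_p}\to\Omega^\infty Y$ representing the transfer of $\mathrm{pr}_1^*\xi$. Therefore, modulo transfers in $E$-cohomology,
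$$\lambda^*\operatorname{tr}(\mathrm{pr}_1^*\xi)=\sum e_i^{\otimes p}\,P(m_i).$$
On the diagonal $W\times BC_p$, the class $\operatorname{tr}(\mathrm{pr}_1^*\xi)$ restricts to $\xi\cdot\operatorname{tr}(1)$. Moreover $\lambda^*\operatorname{tr}(1)=\tau$; in particular $\tau$ is independent of the generator. So
$$\tau\,\lambda^*\xi=\sum P(e_i)P(m_i).$$
We also have $\iota(\lambda^*\xi)=\sum P(e_i)\otimes m_i$, since both sides are ring operations in $\xi$ that agree on $Y_0$ and on Euler classes. Comparing coefficients gives $P(\iota f)=\tau f$.

The action on $\pi_{-1}$ differs from that on $\pi_1$ by the twist $\delta$, so its structure map is $P/d$. The identification of §2.2 now gives the formula. ∎

Since $\iota(b)=db$, we have $b\cdot(ay)=\delta(a)(by)$ for $a\in\Gamma$ and $y\in M$.

### 3.2. Periodicity

Let $L$ be $E_0$ with the action $a\cdot f=\operatorname{Tr}_s(a\,t(f))$. Its structure map $P_r$ is $p^r/d$, the derivative of the complementary isogeny $\mathbb G/K\to\mathbb G$. Let $L_\bullet$ be its Koszul resolution.

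**Proposition 3.3.** *The complex $\delta^m\widehat L_\bullet$ is contractible for $m\gg0$.*

*Proof.* It suffices to show that $W=\mathcal H\otimes_\Gamma L_\bullet$ is acyclic modulo $p$. A contraction of $W/p$ is then defined at a finite stage of the colimit along $\delta$, and contractibility lifts by $p$-completeness. We prove this acyclicity for all Morava $E$-theories, by induction on $n\ge1$.

Let $\kappa$ be a geometric point of $\operatorname{Spec}E_0/p$, and let $\mathbb G^0$ be the identity component of $\mathbb G_\kappa$. Weight by weight, $\kappa\otimes\Gamma^{\otimes j}$ is dual to the functions on flags $K_1\subset\dots\subset K_j$ in $\mathbb G_\kappa$. Let $T_j$ be the summand where $K_j$ is connected.

The modules $T_j\otimes\Gamma$ form a subcomplex of the bar construction $B(\kappa,\Gamma,\Gamma)$. They correspond to flags $K_1\subset\dots\subset K_j\subset K$, and inserting $K_{j+1}=K\cap\mathbb G^0$ is an extra degeneracy. So they resolve the quotient of $\kappa\otimes\Gamma$ where $K\cap\mathbb G^0=0$, which is $\kappa\otimes\mathcal H$. Hence
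$$\kappa\otimes W\simeq T_\bullet\otimes L.$$
The right side depends only on $\mathbb G^0$. If $\kappa$ does not lie over the closed point, it is acyclic by induction. As $W$ is a bounded complex of flat modules, the homology of $W/p$ is $\mathfrak m$-power torsion.

The positive-weight part $\mathcal H_+$ is flat on the right, and $\mathcal H_+\otimes k=0$. So $\mathcal H_+\otimes W/p$ is acyclic. The normalized bar construction now gives $W/p\simeq W'/p$, where
$$W'=E_0\otimes_{\mathcal H}W=E_0\otimes_\Gamma L_\bullet.$$

At a geometric point of characteristic zero, the bar construction identifies the homology of $W'$ with the relative homology of two posets. These are all finite subgroups of $(\mathbb Q_p/\mathbb Z_p)^n$, and the nonzero ones. Both are directed, so this homology vanishes.

Thus $W'$ is a complex of finite free $E_0$-modules, of length at most $n=\operatorname{depth}E_0$, which is exact away from $\mathfrak m$. By the Peskine–Szpiro acyclicity lemma it is exact in positive degrees. Finally $H_0W'=0$, because $1\in\Gamma[1]$ sends $1\in L$ to the unit $(p^n-1)/(p-1)$. ∎

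From now on, $P$ denotes the completed Koszul resolution of $M$. Multiplication by $b$ induces a chain map $\beta:\delta P\to P$.

**Proposition 3.4.** *The cone of $\beta$ is homotopy equivalent to $L_\bullet\widehat\otimes_{\mathbb Z}Y_0$. Hence $\beta:\delta^{m+1}P\to\delta^mP$ is a homotopy equivalence for $m\gg0$.*

*Proof.* Apply Proposition 2.5(1) to $R=E[\tau_{\ge1}\Sigma Y]$. Modulo $\mathfrak m$, the bar filtration on $\pi_0\Sigma R_\bullet\to\pi_0\Sigma R$ has as associated graded the divided power algebra on $P_\bullet/\mathfrak m\to M/\mathfrak m$. So this map is a simplicial resolution of a polynomial algebra by polynomial algebras, and it remains a resolution on indecomposables.

Therefore $\delta P$ resolves the completed indecomposables of the base component of $\Omega^\infty Y$. These form the kernel of evaluation at $\lambda=0$ on $M$, and $\beta$ is the inclusion by Fact 3.1. At $\lambda=0$ we have $\tau=p$, so the quotient is $L\widehat\otimes_{\mathbb Z}Y_0$. Now use Proposition 3.3. ∎

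### 3.3. The height $h$ stratum

Put $\mathcal O=E_0/I_h$, $u=u_h$ and $B=\mathcal O[1/u]$. Write $\lambda(x)=\sum^{\mathbb H}c_ix^{p^i}$, so that $c_0=b$. Modulo $I_h$ and $I_h(\mathbb H)$, the identity $\lambda([p](x))=\lambda(x)^q$ gives equations
$$b^q=ub,\qquad c_i^q-u^{p^i}c_i\in\mathcal O[c_0,\dots,c_{i-1}].$$
These present the quotient of $Q$ by the two ideals. Indeed, they define a free $\mathcal O$-algebra that is ind-étale over $B$. At a geometric point of $B$, actual homomorphisms supply all $q^{i+1}$ solutions $(c_0,\dots,c_i)$, so there are no further relations.

Impose the further relation $b^{q-1}=u$ and call the result $Q'$. It is the union of the finite free subalgebras $Q'_i$ generated by $c_0,\dots,c_i$, and these are étale over $B$. Put
$$M'=\widehat{Q'},\qquad S=M'[1/u]=(M/I_hM)[1/b].$$

Over $S$, the map $\lambda$ identifies the connected part of $\mathbb G$ with $\mathbb H$. So $\ker\lambda$ is an étale $p$-divisible group of height $e$. By the description of $\iota$, the ring $\mathcal H_h[r]\otimes S$ is the finite étale $S$-algebra classifying subgroups of $\ker\lambda$ of order $p^r$. Taking traces makes $S$ an $\mathcal H_h$-module:
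$$(ay)(\mathbb G,\lambda)=\sum_{K\subset\ker\lambda}a(K)\,y(\mathbb G/K,\bar\lambda).$$

**Proposition 3.5.** *The map $M\to S$ is $\Gamma$-linear. There are a graded ring endomorphism $\phi$ of $\mathcal H_h$ preserving $\Gamma_h$, a ring endomorphism $\varphi$ of $S$ preserving $M'$ and each $Q'_i$, and an element $V\in\mathcal H_h[e]$, such that*
$$\varphi(ay)=\phi(a)\varphi(y),\qquad aV=V\phi(a),\qquad V\varphi(y)=y.$$
*Moreover, $V$ is supported where $u$ is invertible.*

*Proof.* The functional $\int=p^{-1}\operatorname{Tr}$ on $\mathcal O_{\mathbb G[p]}$ takes values in $E_0$, since $[p]'(z)$ is $p$ times a unit. It is translation invariant, and $\int\langle p\rangle(z)=1$.

Over $S$ we have $\mathbb G[p]=\mathbb G[p]^0\times D$ with $D=(\ker\lambda)[p]$, and $\tau=\lambda(z)^{q-1}$. The functional $f\mapsto\int\tau f$ is $D$-invariant and kills the ideal $(\lambda(z))$. So it is a multiple of $\operatorname{Tr}_D$. On $\mathbb G[p]^0$ we have $\tau=uz^{q-1}=\langle p\rangle(z)$, and $\langle p\rangle(z)$ vanishes on the other components. So the multiple is $1$. Remove the contribution of $0\in D$ and divide by $p-1$. This shows that the formula of Theorem 3.2 reduces to the sum above, which proves linearity.

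The map $[p]$ identifies $\Psi^*\mathbb G$ with $\mathbb G$, compatibly with isogenies. So $\Psi$ acts on the schemes of subgroups and of homomorphisms. Let $\phi$ and $\varphi$ be pullback along
$$\Phi=\mathrm{Frob}^h\circ\Psi^{-1}.$$
Finite étale traces commute with Frobenius. Hence $\phi$ is a ring map and the first identity holds. Since $\phi$ preserves the images of $E_0$ and $A_1$, it preserves $\Gamma_h$.

Let $V$ be the characteristic function of the open and closed locus of étale subgroups of order $p^e$ killed by $p$. For a point $x$ of $\operatorname{Spec}\mathcal O$, factor $[p]=V_x\circ F^h$, where $F$ is the relative Frobenius. This gives an isogeny $V_x:\mathbb G_{\Phi x}\to\mathbb G_x$, which is étale where $u\neq0$. Conversely, a subgroup in the support of $V$ is a complement to $\ker F^h$ in $\mathbb G[p]$. So the support of $V$ is exactly the family of the $V_x$ for $x\in\operatorname{Spec}B$.

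An étale isogeny whose kernel has $p$-rank $e$ factors uniquely as $g\circ V_x$, and uniquely as $V_{x'}\circ g'$. By naturality $g'=\Phi g$. This proves $aV=V\phi(a)$.

Finally, $[p]=F^h$ on the Honda group, so $\lambda\circ V_x=\lambda^{(q)}$. On the support of $V$, the structure map $\iota:S\to S$ is therefore $\varphi$. It has degree one, so its trace, which is the action of $V$, is its inverse. ∎

## 4. A calculation with Frobenius modules

The endomorphism $\phi$ of the $e$-dimensional regular local ring $\mathcal O$ is finite flat, and $\phi(u)$ is a unit times $u^q$. Let
$$\Theta=\bigoplus_{r\ge0}C^r\mathcal O,\qquad aC=C\phi(a).$$
For an $\mathcal O$-module $U$ with a $\phi$-semilinear map $\varphi$, put $U^{\rm perf}=\operatorname{colim}(U,\varphi)$, with $C$ acting as $\varphi^{-1}$. The telescope is an exact sequence
$$0\to\Theta\otimes U\xrightarrow{\,1-C\otimes\varphi\,}\Theta\otimes U\to U^{\rm perf}\to0, \tag{4.1}$$
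where $C\otimes\varphi$ denotes the map $a\otimes y\mapsto aC\otimes\varphi y$.

An *étale module* is a finite projective $B$-module $D$ with a semilinear $\varphi$ whose linearization is bijective. Give $D$ the $u$-adic topology of any $\mathcal O$-lattice, and put
$$J(D)=\{x\in D^{\rm perf}:\varphi^ix\to0\}.$$
Then $J(D)=\Lambda^{\rm perf}$ for every $\varphi$-stable lattice $\Lambda$ on which $\varphi$ is topologically nilpotent. Intersecting such a lattice with a submodule and projecting it to a quotient shows that $J$ is exact. This is the extension by zero familiar from the theory of Frobenius modules [BL].

Call $(U,\varphi)$ *admissible* if $U$ is finite over $\mathcal O$, $\varphi U\subset uU$, and $D=B\cdot\varphi^lU\subset U[1/u]$ is étale for some $l$. A power of $\varphi$ then kills the $u$-power torsion, so $U^{\rm perf}=J(D)$.

**Theorem 4.1.** *If $U$ is a countable direct sum of sequential colimits of admissible modules, then $U^{\rm perf}$ is perfect over $\Theta$ in the sense of §2.3.*

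*Proof.* By the mapping telescope, it suffices to treat $\bigoplus_{\nu\ge1}J(D_\nu)$ with each $D_\nu$ étale. Call an étale module $D$ *cyclic* if there are $y\in D^e$ and $l\ge1$ such that the entries of $y,\varphi y,\dots,\varphi^{l-1}y$ form a basis.

*Step 1. An étale module is generated by $e$ elements under $B$ and $\varphi$.* We combine the cyclic vector argument with Forster's induction on the support. Since $\dim B=e-1$, it suffices to prove the following. If $D$ is a finite $B$-module spanned by $\varphi D$, then one element generates $D$ under $B$ and $\varphi$ at every generic point $\mathfrak p$ of its support.

Let $y_1,\dots,y_c$ span $D$, and put $x=\sum_ju^{Kq^{cj}}y_j$. Let $\rho\le c$ be the dimension of the fiber of $D$ at $\mathfrak p$. Up to a unit of $\mathcal O$ in each term,
$$\bigwedge_{0\le i<\rho}\varphi^ix=\sum_{(j_i)}u^{K\sum_iq^{cj_i+i}}\bigwedge_{0\le i<\rho}\varphi^iy_{j_i}.$$
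Some wedge on the right is nonzero in the fiber, because for each $i$ the elements $\varphi^iy_j$ span. The sums $\sum_iq^{cj_i+i}$ are distinct. Choose a discrete valuation of $\kappa(\mathfrak p)$ centered at $\mathfrak m$. For $K\gg0$ exactly one term has least valuation, so the sum is nonzero. One $K$ works for all of the finitely many $\mathfrak p$.

*Step 2. Reduction to cyclic modules.* If $y\in D^e$ generates $D$, then so does $\varphi y$. For large $l$ there is therefore a relation
$$\varphi^ly=y+\sum_{0<i<l}b_i\varphi^iy,\qquad b_i\in M_e(B).$$
This relation alone defines a cyclic étale module, which maps onto $D$ with étale kernel. Repeating, we resolve $\bigoplus J(D_\nu)$ by sums of the same form with cyclic modules. By (4.1), $\bigoplus J(D_\nu)$ has projective dimension at most $e+1$. So in the derived category it is a retract of a finite stage of this resolution. We may thus assume that every $D_\nu$ is cyclic.

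*Step 3. Small presentations.* Let $D$ be cyclic, with $\varphi^ly=\sum_{i<l}b_i\varphi^iy$. The matrix $b_0$ is invertible over $B$. Replacing $y$ by $u^Ky$ makes every $b_i$ divisible in $M_e(\mathcal O)$ by as high a power of $u$ as we like. Apply (4.1) to the free lattice spanned by the $\varphi^iy$, and eliminate all generators except $x=\varphi^{l-1}y$. We obtain an exact sequence
$$0\to\Theta^e\xrightarrow{\ \cdot g\ }\Theta^e\xrightarrow{\ \cdot x\ }J(D)\to0,\qquad g=1-\sum_{i<l}Cb_iC^{l-1-i}.$$
As $K\to\infty$, we have $x\to0$ and $g\to1$ $u$-adically. The coefficient of the highest power of $C$ in $g$ is invertible over $B$, and this property is inherited by products. Also $J(D)$ is a colimit of free $\mathcal O$-modules, hence flat.

*Step 4. Solving equations.* Let $f=\sum_{r\le j}C^ra_r\in M_e(\Theta)$, with $a_j$ invertible over $B$. For $x,\xi\in D^e$, the equation $f\xi=x$ reads
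$$\xi=a_j^{-1}\Big(\varphi^jx-\sum_{r<j}\varphi^{j-r}(a_r\xi)\Big).$$
Fix a lattice $\Lambda\subset D\cap J(D)$. For $K\gg0$ and $x$ sufficiently small, the right side is a contraction of the complete group $u^K\Lambda^e$. So for any $K$, every sufficiently small $x$ equals $f\xi$ for some $\xi\in u^KJ(D)^e$.

*Step 5. The infinite product.* Write $J_\nu=J(D_\nu)$ and $f_0=1$. Given $f_{\nu-1}$ and an integer $K_\nu\ge\nu$, Steps 3 and 4 provide a presentation $(g_\nu,x_\nu)$ of $J_\nu$ and a vector $\xi_\nu$ with
$$g_\nu\in1+u^{K_\nu}M_e(\Theta),\qquad \xi_\nu\in u^{K_\nu}J_\nu^e,\qquad f_{\nu-1}\xi_\nu=x_\nu.$$
Put $f_\nu=g_\nu f_{\nu-1}$. Then the sequence
$$0\to\Theta^e\xrightarrow{\ f_\nu\ }\Theta^e\xrightarrow{(\xi_1,\dots,\xi_\nu)}J_1\oplus\dots\oplus J_\nu\to0 \tag{4.2}$$
is exact. Indeed, by induction the kernel of the map to the first $\nu-1$ summands is $\Theta^ef_{\nu-1}$, and it maps to $J_\nu$ by $af_{\nu-1}\mapsto ax_\nu$. By flatness, (4.2) stays exact modulo $\mathfrak m$.

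Let $F_r\subset(\Theta/\mathfrak m\Theta)^e$ be the finite-dimensional part of degree at most $r$ in $C$. Choose a countable basis of each $J_i/\mathfrak m$. After stage $\nu$, choose $r_\nu\ge\nu$, at least as large as the earlier $r_i$, so that in (4.2) modulo $\mathfrak m$:

- the image of $F_{r_\nu}$ contains the first $\nu$ basis vectors of each $J_i/\mathfrak m$ with $i\le\nu$;
- every element of $F_\nu$ that maps to zero lies in $F_{r_\nu}f_\nu$.

Take all later $K_\mu$ so large that $F_{r_\nu}u^{K_\mu}=0$.

The limits $f=\lim f_\nu$ and $\xi=\sum\xi_\nu$ define a complex
$$0\to\widehat\Theta^e\xrightarrow{\ f\ }\widehat\Theta^e\xrightarrow{\ \xi\ }\widehat{\textstyle\bigoplus_\nu J_\nu}\to0.$$
Modulo $\mathfrak m$, its maps agree on $F_{r_\nu}$ with those of (4.2). So it is exact modulo $\mathfrak m$ at the last two terms. It is also exact at the first, because $f$ has constant term $1$. All terms are completions of flat modules, so the complex itself is exact. ∎

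## 5. Results for $E_n[X]$, $E_n[BU]$ and $E_n[BSU]$

### 5.1. Finiteness on the stratum

Let $P^\infty$ be the completed sum of countably many copies of $P$.

**Proposition 5.1.** *For $m\gg0$, the complex $\delta^mP^\infty$ becomes Fredholm over $\Gamma_h$.*

*Proof.* Put
$$U_j=\mathcal O\otimes\Gamma^{\otimes j}\otimes M,\qquad U'_j=\Gamma_h^{\otimes j}\otimes M'.$$
Let $\mathcal B^m$ and $\mathcal T^m$ be the bar complexes with terms $\Gamma_h\otimes U_j$ and $\Gamma_h\otimes U'_j$, where the right action on the first factor is through $\delta^m$. There is a surjection $\pi:\mathcal B^m\to\mathcal T^m$. The completion of $\mathcal B^m$ is homotopy equivalent to the base change of $\delta^mP$ to $\Gamma_h$. Under this equivalence, $\beta$ is induced by $\delta^{\otimes j}\otimes b$.

On each weight summand of $U_j$, the map $\beta$ is multiplication by the derivative of the composite homomorphism $\mathbb G\to\dots\to\mathbb H$. The kernel of $U_j\to U'_j$ dies in $U_j[1/\beta]=\mathcal H_h^{\otimes j}\otimes S$. By Lemma 2.3 it is killed by $\beta^N$. Hence $\beta^N=\alpha\pi$ for a chain map $\alpha:\mathcal T^{m+N}\to\mathcal B^m$. Write $N=K(q-1)$. By (2.1), $\pi\alpha$ is multiplication by $u^K$ on $U'_j$.

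Choose $c$ with $\delta^c(V)u^{-K}\in\Gamma_h$. For $m\ge c$, the element $C=\delta^m(V)u^{-K}$ defines a ring map $\Theta\to\Gamma_h$. It satisfies
$$\delta^m(a)\,C=C\,\delta^{m+N}(\phi a).$$
Write $\varphi$ also for $\phi^{\otimes j}\otimes\varphi$ on $U'_j$. Then $C\otimes\varphi$ is a chain map $\mathcal T^m\to\mathcal T^{m+N}$, and
$$\sigma=\alpha\circ(C\otimes\varphi)\circ\pi$$
is an endomorphism of $\mathcal B^m$. We establish two properties of it.

First, $\beta^{N+c}(1-\sigma)$ is null-homotopic for $m\ge N+c$. It equals $\alpha\beta^c(1-\delta^m(V)\otimes\varphi)\pi$. By Proposition 3.5, the formula
$$a[a_1|\cdots|a_j]y\longmapsto\sum_{i=0}^j(-1)^i\beta^c\big(a[a_1|\cdots|a_i|V|\phi a_{i+1}|\cdots|\phi a_j]\varphi y\big)$$
is a homotopy between $\beta^c$ and $\beta^c(\delta^m(V)\otimes\varphi)$. It takes values in $\mathcal T^{m-c}$ because $\delta^c(V)\in\Gamma_h$.

Second, on the completed sum of countably many copies of $\mathcal B^m$, the map $1-\sigma$ is invertible modulo finite rank. In degree $j$ it is the base change of (4.1) for the sum of copies of the flat module $(U_j,\alpha\varphi\pi)$. So it suffices to show that the corresponding $U^{\rm perf}$ is perfect.

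The module $(U_j,\alpha\varphi\pi)$ has the same colimit as $(U'_j,u^K\varphi)$. Replacing $M'$ by $Q'$ does not change the derived completion. We are left with a countable sum of sequential colimits of the finite modules
$$\Gamma_h[r_1]\otimes\dots\otimes\Gamma_h[r_j]\otimes Q'_i,$$
with the operator $u^K\varphi$.

After inverting $u$, such a module is a finite flat $B$-algebra. It classifies a chain of étale isogenies followed by a truncated isomorphism of formal groups. The number of points in its geometric fibers is constant. By [Me, II.4.8], it is finite radicial over a finite étale $B$-subalgebra. That subalgebra is the span of the $q^l$-th powers for large $l$. So these modules are admissible, and Theorem 4.1 gives the second property.

Together, the two properties show that $\beta^{N+c}$ is null-homotopic modulo finite rank on the countable sum. For large $m$ it is a homotopy equivalence, by Proposition 3.4. ∎

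### 5.2. Lifting off the stratum

Let $Z=K(\mathbb Z/p,h)$. By [RW2] (and [JW] for $p=2$), each $\widetilde{K(j)}_*Z$ is even and finite-dimensional. It is zero for $j<h$, and has dimension $p-1$ for $j=h$. In particular $\widetilde E^*Z$ is even and finite free [HS, §8], so $\rho_Z$ is defined.

**Lemma 5.2.** *Let $0\le j<h$, and let $P'$ be a bounded complex in $\mathcal F(\Gamma)$ that becomes Fredholm over $\Gamma_{j+1}$. Then $\rho_Z\delta^{2N}P'$ becomes Fredholm over $\Gamma_j$. If $j=0$, then $\delta^{2N}P'$ is already Fredholm.*

*Proof.* We first claim that for each $i$ there is a $K$ with
$$\rho_Z(\Gamma u_j^K)\subset\mathfrak m^iM_l(\Gamma). \tag{5.1}$$
The skeletal filtration of the finite module $\widetilde E^0Z$ is separated. By Chevalley's lemma, the kernel of restriction to some finite skeleton $Z'$ lies in $\mathfrak m^i\widetilde E^0Z$. This kernel is a $\Gamma$-submodule.

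The spectrum $u_j^{-1}E$ is $L_j$-local, so the unlocalized smash product $u_j^{-1}E\otimes Z$ is zero. As $Z'$ is finite, the map $E\otimes Z'\to E\otimes Z$ is killed by some $u_j^K$. Hence $\Gamma u_j^K\widetilde E^0Z\subset\mathfrak m^i\widetilde E^0Z$. Dually, the entries of $t(u_j)^K\Pi_r$ lie in $s(\mathfrak m)^iA_r$ for every $r$. This proves (5.1).

Now lift a contraction modulo finite rank from $\Gamma_{j+1}$ to $\Gamma_j$. We get
$$\partial\eta+\eta\partial=1-\epsilon+(\text{finite rank}),$$
where the homogeneous components of the entries of $\epsilon$ lie in $\ker(\Gamma_j\to\Gamma_{j+1})$. By (2.1), those of $(\delta^{2N}\epsilon)^K$ lie in $\Gamma_ju_j^K$. By (5.1), the powers of $\rho_Z\delta^{2N}\epsilon$ tend to zero, so $1-\rho_Z\delta^{2N}\epsilon$ is invertible. Thus, modulo finite rank, the twisted complex has a null-homotopic automorphism, and it is contractible.

For $j=0$ we have $u_0=p$, and the powers of $\delta^{2N}\epsilon$ already tend to zero. ∎

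*Proof of Theorem B.* Take $h=1$, so that $Y\simeq KU_{(p)}$. By Proposition 5.1 and Lemma 5.2, $\delta^mP^\infty$ is Fredholm for large $m$. So its summand $\delta^mP$ is perfect. The cone of $\delta^{i+1}P\to\delta^iP$ is the perfect complex $\delta^i\widehat L_\bullet$, so every $\delta^iP$ is perfect.

The proof of Proposition 3.4 shows that $\delta P$ resolves $\widehat Q(E_0BU)$. The same argument applied to $E[SU]$ shows that $\delta^2P$ resolves $\widehat Q(E_0BSU)$, since $E_0BSU$ is polynomial. ∎

**Remark 5.3.** The complex $k\otimes_\Gamma\delta^mP^\infty$ has finite-dimensional homology, and it is an infinite sum of copies of $k\otimes_\Gamma P$. It is therefore acyclic. In particular $k\otimes_\Delta\widehat Q(E_0BSU)=0$, so these coinvariants do not detect generators.

This differs from the value $\mathbb F_2^2$ found in [Li, §5.2]. The description of $\widehat Q(E_0BSU)\to\widehat Q(E_0BU)$ used there, which sends the $i$-th generator to $b_i$ or $2b_i$, cannot hold exactly in $E$-homology. That map is onto, as its cokernel is $\widehat Q(E_0\mathbb{CP}^\infty)=0$. Li's formulas for $BU$ are not affected.

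### 5.3. Cell structures

We use two results on highly connected spectra.

**Fact 5.4.**

1. [Ku] If $X$ is $(n+1)$-connected and $T(j)_*X=0$ for $1\le j<n$, then $E[X]\simeq\mathbb P(E\otimes X)$.
2. [AHR, Theorem 4.11] If $R$ is an $L_n$-local $\mathbb E_\infty$ ring, then the fiber of $gl_1R\to L_ngl_1R$ has no homotopy above degree $n$.

*Proof of Theorem A.* The topological André–Quillen homology of $E[X]$ is $L_{K(n)}(E\otimes X)$ [Ku]. If $E[X]$ is finite-celled, this is a finite $E$-module, so $K(n)_*X$ is finite-dimensional. We prove the converse.

For any spectrum $X$, put $E\langle X\rangle=E[\tau_{\ge n+3}X]$. The functor $E[-]$ is left adjoint to $gl_1$, and $E[\Sigma^iH\pi]\simeq E$ for $i\ge n+2$. It follows that $E\langle-\rangle$ takes cofiber sequences to pushouts. By Fact 5.4, it takes rational spectra and $L_n$-acyclic spectra to $E$.

Let $\mathcal G$ consist of the spectra $X$ such that $E\langle\Sigma^iX\rangle$ is finite-celled for all $i\in\mathbb Z$. It is closed under shifts and cofibers. Let $\mathcal G'$ consist of those $X$ whose countable sum $X^{(\mathbb N)}$ lies in $\mathcal G$. The Eilenberg swindle $X\oplus X^{(\mathbb N)}\simeq X^{(\mathbb N)}$ shows that $\mathcal G'\subset\mathcal G$. It also shows that $\mathcal G'$ is thick: if $X$ is a retract of $X'$, then $X^{(\mathbb N)}\oplus X'^{(\mathbb N)}\simeq X'^{(\mathbb N)}$.

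Let $1\le h<n$, and let $Y$ and $Z$ be as above. Apply Proposition 5.1, and then Lemma 5.2 for $j=h-1,\dots,0$. We find that $\rho_WP^\infty$ is Fredholm, where $W$ is an even suspension of $Z^{\wedge h}$. By Proposition 2.5, some suspension of $E[\tau_{\ge1}\Sigma Y^{(\mathbb N)}]\odot W$ is finite-celled. The spectrum $(\tau_{\le0}\Sigma Y^{(\mathbb N)})\otimes W$ is $L_n$-acyclic, and $Y$ is periodic. Hence $Y\otimes Z^{\wedge h}\in\mathcal G'$.

The retract $E(h)\otimes Z^{\wedge h}$ is $L_h$-local and $L_{h-1}$-acyclic. So it is the monochromatic layer $M_h$ of its $K(h)$-localization. That localization is a free $L_{K(h)}E(h)$-module of rank $(p-1)^h$. Therefore $M_hE(h)\in\mathcal G'$.

Now let $X$ be any spectrum with countable homotopy groups. By the Hopkins–Ravenel theorem [Ra, Chapter 8], $L_hX$ lies in the thick subcategory generated by the spectra $E(h)^{\otimes i}\otimes X$ with $i\ge1$. These are $E(h)$-modules with countable homotopy groups. Since $E(h)_*$ is periodic and has finite global dimension, they lie in the thick subcategory generated by $E(h)^{(\mathbb N)}$. So $M_hX\in\mathcal G'$ for $1\le h<n$, and consequently $L_{n-1}X\in\mathcal G$.

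The map $L^f_{n-1}X\to L_{n-1}X$ is an $L_n$-equivalence, so $L_{n-1}^fX\in\mathcal G$ as well. For the fiber $X'$ of $X\to L^f_{n-1}X$, Fact 5.4 gives
$$E\langle\Sigma^iX'\rangle\simeq\mathbb P(E\otimes\Sigma^iX).$$
If $K(n)_*X$ is finite-dimensional, then $L_{K(n)}(E\otimes X)$ has finitely generated homotopy [HS, §8]. It is then a finite cell $E$-module, because $E_0$ is regular local. We conclude that $\mathcal G$ contains every spectrum with countable homotopy groups and finite-dimensional $K(n)$-homology.

Finally, let $X$ be as in the theorem, with $K(n)_*X$ finite-dimensional. Choose a finite connective spectrum $X_0\to X$ with $(n+4)$-connective cofiber, and let $X_1$ be the fiber. By the above, $E[X_1]=E\langle X_1\rangle$ is finite-celled. So is $E[\mathbb S]=\mathbb P(E)[x^{-1}]$, which is obtained from the free algebra on $x,y$ by killing $xy-1$. Hence so is $E[\Sigma^i\mathbb S]$ for every $i\ge0$.

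The spectrum $X$ is obtained from a finite sum of copies of $\mathbb S$ by coning off finitely many connective spheres and then $X_1$. Given $X\to bgl_1E$, its restriction to the initial sum is null. The Thom spectrum functor preserves colimits over $bgl_1E$, so coning off a connective spectrum $T$ amounts to a pushout along $E[T]\to E$. The Thom spectrum is therefore finite-celled. The null map gives $E[X]$. ∎
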